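\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Integral genera of symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating series of Maxim and Sch\"urmann for genera of symmetric products require rational coefficients. We prove an integral version, which computes the torsion in the virtual homology of $X^{(n)}$ for every complex quasi-projective variety $X$, of any dimension and with any singularities. The answer is expressed through infinite loop spaces of complex cobordism. At a prime $p$ it becomes an explicit product in the homology of $X$ whenever $\dim X\leq p$. This bound is optimal for every $p$, and in general no formula in terms of the integral homology of $X$ exists. The proof bounds the weights of a motivic infinite loop space from both sides.
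\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex quasi-projective variety, with symmetric products $X^{(n)}=X^n/\Sigma_n$. Since Macdonald's work on Betti numbers \cite{Mac}, it has been a recurring problem to express the \emph{generating series} of an invariant of the spaces $X^{(n)}$ in terms of $X$. Cheah \cite{Che} solved it for Hodge numbers. Maxim and Sch\"urmann \cite[Thm.~1.1]{MS} allowed coefficients in a complex $\MC$ of mixed Hodge modules, and obtained in particular for the $E$-polynomial
\begin{equation}\label{MS}
\sum_{n\geq0}e_c(X^{(n)},\MC^{(n)})\cdot t^n=\exp\Big(\sum_{r\geq1}e_c(X,\MC)(y^r,x^r)\cdot\frac{t^r}{r}\Big).
\end{equation}
They derive this from an identity in the Grothendieck ring $\bar K_0$, taken with respect to direct sums, of a $\Q$-linear tensor category \cite[Thm.~1.7]{MS}. The argument averages over $\Sigma_n$, so it cannot see torsion. The same is true of the refinements to characteristic classes in \cite{CMSSY,MS2}.

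Torsion nevertheless defines a genus. Let $\RC$ be the ring $\bar K_0$ of perfect complexes over $\Z$ with homology in degrees $\geq0$. It has a basis consisting of the classes $\Z[m]$ and $\Z/p^r[m]$. Let $\hat\RC$ be its completion with respect to the degree $m$. By Gillet--Soul\'e \cite{GS}, or by Bittner's presentation \cite{Bi}, there is a unique ring homomorphism
\[
\mu:K_0(var/\C)\to\RC,\qquad \mu(Y)=[C_*(Y;\Z)]\quad\text{for $Y$ smooth and projective.}
\]
We call it the \emph{integral genus}, and put $q:=\mu(\LL)=[\Z[2]]$, where $\LL=[\A^1]$. For applications of this invariant see \cite{Ek,SS}.

The class $\mu(X^{(n)})$ differs from the actual homology of $X^{(n)}$, which depends only on $H_*(X;\Z)$ by Dold \cite{Do}. For example, $(\PP^2)^{(2)}$ has $2$-torsion, although its class is a polynomial in $\LL$. The closest earlier results are due to Totaro, and concern cases where the Hilbert scheme resolves $X^{(n)}$. For smooth projective $X$ he computed the mod $2$ cohomology of $X^{[2]}$ \cite{To1}. He also showed that $X^{[n]}$ has no torsion if $X$ has none, provided $n=2$ or $\dim X=2$ \cite{To1,To2}.\\

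In this note we compute $\mu(X^{(n)})$ for all $X$ and all $n$. As coefficients we allow classes $\alpha\in K_0(var/X)$. Their symmetric powers $\alpha^{(n)}\in K_0(var/X^{(n)})$ extend the rule $[Y\to X]^{(n)}=[Y^{(n)}\to X^{(n)}]$, see \cite{CMOSY}. We write $\int\alpha$ for the image of $\alpha$ in $K_0(var/\C)$, and $\mu(X,\alpha):=\mu(\int\alpha)$. Constant coefficients correspond to $\alpha=[id_X]$.

Let $MU$ be the complex cobordism spectrum. For $Y$ smooth and projective and $k\geq1$, put
\[
\Theta_k(Y):=\big[C_*\big(\Omega^\infty(\Sigma^{2k}MU\wedge Y_+);\Z\big)\big]\in\hat\RC^{\times}.
\]

\begin{theorem}\label{main}
Let $X$ be a complex quasi-projective variety and $\alpha\in K_0(var/X)$. Write $\int\alpha=[Y]-[Y']$ with $Y,Y'$ smooth and projective, possibly disconnected, and put $\Theta_k(X,\alpha):=\Theta_k(Y)/\Theta_k(Y')$. Then for every $k\geq1$ one has in $\hat\RC$
\begin{equation}\label{eq-main}
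\sum_{n\geq0}\mu(X^{(n)},\alpha^{(n)})\cdot q^{kn}=\prod_{j\in\Z}\Theta_{k+j(3j-1)/2}(X,\alpha)^{(-1)^j}.
\end{equation}
\end{theorem}

The substitution $t=q^k$ loses no information. If $Y$ and $Y'$ have dimension $\leq d$ and $k>nd$, then $\mu(X^{(n)},\alpha^{(n)})\,q^{kn}$ is the part of the right side in degrees $2nk,\dots,2n(k+d)$.

Rationally, $\Theta_k(Y)$ is the free graded commutative algebra on $MU_*\otimes H_*(Y;\Q)[2k]$, and the product over $j$ cancels the factor $MU_*$. So the rational part of (\ref{eq-main}) is the specialization $x=y$ of (\ref{MS}), for the mixed Hodge module class attached to $\alpha$. The two formulae together give the virtual Hodge numbers and all the virtual torsion. We do not treat arbitrary mixed Hodge modules, which are rational objects.\\

In many cases (\ref{eq-main}) can be evaluated in closed form. Fix a prime $p$. For $j\geq1$ let $P_{p,j}:\hat\RC\to\Z[[z]]$ be the Poincar\'e series of the $j$-th page of the Bockstein spectral sequence:
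\[
P_{p,j}(\Z[m])=(-z)^m,\qquad
P_{p,j}(\Z/p^r[m])=\begin{cases}(-z)^m+(-z)^{m+1}&j\leq r,\\0&j>r,\end{cases}
\]
and torsion prime to $p$ is sent to $0$. These are ring homomorphisms, and they are jointly injective as $p$ and $j$ vary. We abbreviate $P_{p,j}\circ\mu$ to $P_{p,j}$. Thus $P_{p,1}$ records the virtual mod $p$ Betti numbers. Put
\[
A(r,j):=\{a\in\Z:\ 0\leq a\leq r-j\}\cup\{|r-j|,\ |r-j|+2,\ \dots,\ r+j-2\},
\]
\[
\varphi_m(\tau):=\frac{1-z^{(-1)^m}\tau}{1-\tau},\qquad
g_m^{r,j}(\tau):=\prod_{a\in A(r,j)}\frac{\varphi_m(\tau^{p^a})}{\varphi_m(\tau^{p^{a+1}})},
\]
and let $e(m)$ be the even one of the numbers $m$, $m+1$.

\begin{theorem}\label{product}
Assume that $\int\alpha$ lies in the subring of $K_0(var/\C)$ generated by all varieties of dimension $\leq p$ and all smooth projective varieties without $p$-torsion in homology. Let $b_m$ and $c_{m,r}$ be the coefficients of $\Z[m]$ and $\Z/p^r[m]$ in $\mu(X,\alpha)$. Then for all $j\geq1$,
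\begin{equation}\label{eq-product}
\sum_{n\geq0}P_{p,j}(X^{(n)},\alpha^{(n)})\cdot t^n=
\prod_{m}\Big(\frac1{1-z^mt}\Big)^{(-1)^mb_m}\cdot\prod_{m,r}g_m^{r,j}\big(z^{e(m)}t\big)^{c_{m,r}}.
\end{equation}
\end{theorem}

For $j=1$ one has $g_m^{r,1}(\tau)=\varphi_m(\tau)/\varphi_m(\tau^{p^r})$. So the virtual mod $p$ Betti numbers obey Macdonald's formula up to one correction factor for each summand $\Z/p^r$, and this factor first appears at $n=p^r$. We also get the following consequence, which by \cite{Go} contains both of Totaro's torsion-freeness theorems for projective varieties.

\begin{cor}
Let $X$ be smooth and projective, of any dimension, without $p$-torsion in homology. Then no $\mu(X^{(n)})$ involves $p$-torsion. Hence a smooth projective variety whose class is a polynomial in $\LL$ and the $[X^{(n)}]$ has no $p$-torsion in homology.
\end{cor}

One might hope that (\ref{eq-product}) always holds, or at least that $\mu$ is a homomorphism of pre-lambda rings, like the rational genera of \cite{MS}. Both statements are false.

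\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] For every prime $p$ there is a smooth projective variety $X$ of dimension $p+1$ for which (\ref{eq-product}), with $\alpha=[id_X]$ and $j=1$, fails in the coefficient of $t^p$.
\item[(b)] There are smooth projective varieties $X,X'$, possibly disconnected, such that $H_*(X;\Z)\simeq H_*(X';\Z)$ and $\mu(X^{(n)})\neq\mu(X'^{(n)})$ for some $n$. So no pre-lambda structure on $\RC$ is compatible with symmetric products.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is proved in Section \ref{sec-main}, by describing the motivic analogue of the space $\Omega^\infty(\Sigma^{2k}MU\wedge X_+)$ in two ways. By the Hopkins--Morel--Hoyois theorem \cite{Ho} and the motivic Dold--Thom theorem \cite{SV,V3}, it is assembled from symmetric products of \emph{projective} varieties. By work of Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY}, its motive is a retract of a filtered colimit of motives of \emph{smooth} varieties. These descriptions bound the weights from opposite sides, so the virtual homology of the space equals its actual homology. The passage from slices to topology follows an idea of Levine \cite{Le}. When $X$ is a point, such a purity statement is predicted by Hopkins' ``Wilson space hypothesis'', on which we understand Bachmann and Hopkins have worked. We do not use that work, and claim no priority for this case.

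Theorem \ref{product} is deduced in Section \ref{sec-product}, using a computation with Witt vectors given in the Appendix. Theorem \ref{sharp} is proved in Section \ref{sec-sharp}.

\section{Symmetric products and cobordism spaces}\label{sec-main}

\subsection{Motives and weight homology}
We use $\infty$-categories and homological gradings. A \emph{motivic space} is an $\A^1$-invariant Nisnevich sheaf of spaces on smooth complex varieties \cite{MV}. The localization $L_{mot}$ from presheaves to motivic spaces preserves finite products. We put $T=(\PP^1,\infty)$.

Let $DM$ be Voevodsky's unbounded category of \emph{effective} motives over $\C$ with integer coefficients \cite{V1}. Let $DM(r)$ be the localizing tensor ideal generated by $\Z(r)$. The functor $M$ from motivic spaces to $DM$ is symmetric monoidal and preserves colimits. So does the complex realization $\re$ of motivic spaces, spectra and motives, and $\re M(-)=C_*(\re(-);\Z)$.

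For a possibly singular variety $Z$, the motive of the presheaf represented by $Z$ satisfies descent for abstract blow-ups \cite{V2}. Hence it is the usual motive $M(Z)$, and it realizes to $C_*(Z(\C);\Z)$. We write $M^c(Z)$ for the motive with compact support.

Let $\CC\subset DM$ consist of the retracts of motives of smooth projective varieties. These objects are compact generators, and the mapping spectra between them are connective \cite{V1}. Therefore every additive functor $\CC\to D(\Z)$ extends uniquely to a colimit-preserving functor on $DM$; compare \cite{Bo,So}.

Fix an integer $l\geq2$. For $m\geq0$ let $R_{\geq m}$ and $W_m$ be the extensions of
\[
N\mapsto\tau_{\geq m}(\re N\otimes^L\Z/l)\qquad\text{and}\qquad N\mapsto H_m(\re N\otimes^L\Z/l)[0].
\]
Then $R_{\geq0}=\re\otimes^L\Z/l$, and there are cofiber sequences
\begin{equation}\label{filt}
R_{\geq m+1}\to R_{\geq m}\to W_m[m].
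\end{equation}
Let $\ell_m:\hat\RC\to\Z$ be given by the length of $H_m(-\otimes^L\Z/l)$. As $l$ and $m$ vary, these maps are jointly injective, by the universal coefficient theorem and induction on $m$. Finally, let $\CC_+$ be the closure of $\CC$ under suspensions and extensions. It is closed under cones and tensor products.

\begin{lemma}\label{weights}
\begin{enumerate}
\item[(a)] $W_m$ vanishes on $DM(r)$ if $2r>m$.
\item[(b)] For $U$ smooth, $W_mM(U)$ has homology only in degrees $i$ with $-m/2\leq i\leq0$, and $R_{\geq m}M(U)$ only in degrees $\geq m/2$.
\item[(c)] For $N\in\CC_+$, the homology of $W_mN$ is finite and lies in degrees $\geq0$. For every variety $Z$ one has $M^c(Z)\in\CC_+$ and $\chi(W_mM^c(Z))=\ell_m\mu(Z)$, where $\chi$ is the alternating sum of lengths.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $DM(r)$ is generated by the objects $N(r)[2r]$ with $N\in\CC$. They lie in $\CC$, and their homology starts in degree $2r$.

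(b) Choose a compactification of $U$ with simple normal crossing boundary, and let $D_i$ be the disjoint union of the $i$-fold intersections of its components. The Gysin triangles give $M(U)$ a finite filtration with quotients $M(D_i)(i)[2i][-i]$, $i\geq0$. On the $i$-th quotient, $W_m$ lies in degree $-i$ and vanishes for $2i>m$, while $R_{\geq m}$ lies in degrees $\geq\max(m,2i)-i\geq m/2$.

(c) The first claim is clear. The second follows by induction on the dimension, using resolution of singularities and localization triangles. Both sides of the last identity are additive in $Z$, and they agree for $Z$ smooth and projective.
\end{proof}

We will twice use the following two facts.
\begin{enumerate}
\item[(G1)] Let $S$ be a pointed presheaf. If for every finitely generated field $L/\C$ any two $L$-points of $S$ are joined by a chain of $\A^1$-homotopies, then $L_{mot}S$ is connected (\cite[\S2, Cor.~3.22]{MV} and \cite[Lem.~6.1.3]{Mo}).
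\item[(G2)] Let $S$ be a presheaf of $E_\infty$-monoids. If the sheaf $\pi_0L_{mot}S$ is a group, then $L_{mot}S\simeq L_{mot}(S^{gp})$. Indeed, both are initial among grouplike $E_\infty$-monoids in motivic spaces under $S$.
\end{enumerate}

\subsection{The bound from symmetric products}
Fix a connected smooth projective variety $X$ and $k\geq1$. Put
\[
\EC:=MGL\wedge\Sigma_T^kX_+,\qquad\Omega:=\Omega_T^\infty\EC,\qquad K_a:=\Omega^\infty_T(H\Z\wedge\Sigma_T^aX_+)\quad(a\geq1).
\]
Here $MGL$ and $H\Z$ represent algebraic cobordism and motivic cohomology. Let $\zeta(t)=\sum_n[X^{(n)}]t^n$, and let $\pi(i)$ be the number of partitions of $i$. The next lemma is essentially contained in \cite{V3}.

\begin{lemma}\label{EM}
\begin{enumerate}
\item[(a)] $M(K_a)$ has an exhaustive increasing filtration with quotients $M^c((X\times\A^a)^{(n)})$, $n\geq0$. For $n\geq1$ this quotient lies in $DM(\max(a,n))$. Moreover, $[(X\times\A^a)^{(n)}]=\LL^{an}[X^{(n)}]$.
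\item[(b)] The natural map $\re K_a\to\Omega^\infty\re(H\Z\wedge\Sigma^a_TX_+)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X\times(\PP^1)^a$, and let $Y'$ be the complement of $X\times\A^a$. By \cite{V1,RO} and the cancellation theorem \cite{V4},
\[
K_a=L_{mot}\big(\Z_{tr}(Y)/\Z_{tr}(Y')\big),
\]
compatibly with the bonding maps $T\wedge K_a\to K_{a+1}$. Let $S_a\subset\Z_{tr}(Y)/\Z_{tr}(Y')$ be the subpresheaf of effective cycles. Its values are free commutative monoids, so its group completion is the whole presheaf. Any closed point of $Y_L$ can be moved into $Y'_L$ along the first factor $\PP^1$. Hence $K_a=L_{mot}S_a$ by (G1) and (G2).

Let $U$ be smooth and connected. Effective finite correspondences of degree $n$ from $U$ to $Y$ are the same as morphisms $U\to Y^{(n)}$ \cite[Thm.~6.8]{SV}. Such a correspondence has a component in $Y'$ exactly when the morphism lands in the closed subset $Z_n\subset Y^{(n)}$ of cycles meeting $Y'$. Let $S_{a,n}$ be the image of $Y^{(n)}$ in $S_a$. Then $S_{a,n}$ is the pushout of $S_{a,n-1}\leftarrow Z_n\hookrightarrow Y^{(n)}$, and this is a homotopy pushout. As $Y^{(n)}\setminus Z_n=(X\times\A^a)^{(n)}$, we obtain the filtration.

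By Totaro's lemma \cite[Lem.~4.4]{Go}, the map $(V\times\A^1)^{(n)}\to V^{(n)}$ is a piecewise trivial $\A^n$-fibration for any quasi-projective $V$. This gives the class of the $n$-th quotient, and shows that it lies in $DM(n)$. For $n\geq1$ it also lies in $DM(a)$, because the center of mass splits off a factor $\A^a$.

For (b), the same filtration shows that $\re S_a\to SP^\infty(\Sigma^{2a}X(\C)_+)$ is a homology isomorphism. Both sides are connected $H$-spaces, so it is an equivalence. By the Dold--Thom theorem, the prespectrum $(\re K_{a+i})_{i\geq0}$ is therefore an $\Omega$-spectrum. It presents $\re(H\Z\wedge\Sigma_T^aX_+)$, which proves (b).
\end{proof}

Fix $r$ with $2r>m$. The quotient $\overline{DM}:=DM/DM(r)$ is symmetric monoidal, and $W_m$ factors through it. Let $\bar\CC_+$ be the closure of the image of $\CC$ under suspensions and extensions. The first claim of Lemma \ref{weights}(c) holds for its objects. We take their classes in the Grothendieck ring of the stable subcategory which they generate. This ring receives a ring homomorphism from $K_0(var/\C)$, induced by $M^c$, and $\chi\circ W_m$ is an additive function on it.

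\begin{lemma}\label{mult}
Let $A$ be an augmented commutative algebra in $\overline{DM}$ whose augmentation ideal $I$ lies in $\bar\CC_+$ and satisfies $I^{\otimes r}=0$. Let $N$ be an $A$-module with $N\otimes_A\one\in\bar\CC_+$. Then $N\in\bar\CC_+$ and $[N]=[A]\cdot[N\otimes_A\one]$.
\end{lemma}

\begin{proof}
For any $A$-module $N'$, the bar construction gives $N'\otimes_A\one$ a finite filtration with quotients $N'\otimes I^{\otimes i}[i]$, $0\leq i<r$. In particular $J:=I\otimes_A\one$ lies in $\bar\CC_+$. The tower $N\otimes_AI^{\otimes_Ai}$ vanishes at $i=r$, and its layers are $(N\otimes_A\one)\otimes J^{\otimes i}$. So $N\in\bar\CC_+$. The bar filtration for $N$ now gives $[N\otimes_A\one]=[N]\sum_i(-[I])^i=[N][A]^{-1}$.
\end{proof}

\begin{prop}\label{lower}
\begin{enumerate}
\item[(a)] The homology of $W_mM(\Omega)$ is finite and lies in degrees $\geq0$, and
\[
\chi(W_mM(\Omega))=\ell_m\prod_{i\geq0}\mu\big(\zeta(\LL^{k+i})\big)^{\pi(i)}.
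\]
\item[(b)] $H_*(\re\Omega;\Z)\simeq H_*(\Omega^\infty(\Sigma^{2k}MU\wedge X_+);\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the slice filtration $f_sMGL$. By \cite{Ho,Sp}, one has $f_0MGL=MGL$, the $s$-th slice is a sum of $\pi(s)$ copies of $\Sigma_T^sH\Z$, and $f_sMGL$ is a colimit of spectra $\Sigma_T^iMGL$ with $i\geq s$. Put
\[
\EC^s=f_sMGL\wedge\Sigma_T^kX_+,\qquad\Omega_s=\Omega^\infty_T(\EC/\EC^s),\qquad G_s=\Omega^\infty_T(\EC^s/\EC^{s+1})=K_{k+s}^{\pi(s)}.
\]
By Morel's connectivity theorem \cite{Mo}, the homotopy sheaves of $\EC^s$ vanish in degrees $<k+s$. This has two consequences.
\begin{enumerate}
\item[(i)] $\Omega_s$ is the homotopy quotient of $\Omega_{s+1}$ by $G_s$. So $M(\Omega_s)=M(\Omega_{s+1})\otimes_{M(G_s)}\one$.
\item[(ii)] The cone of $M(\Omega)\to M(\Omega_s)$ is built from objects $M(U)[s]$, with $U$ smooth, by colimits and extensions.
\end{enumerate}

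By Lemma \ref{EM}(a), the image of $M(G_s)$ in $\overline{DM}$ satisfies the assumptions on $A$ in Lemma \ref{mult}. Its class is $\zeta(\LL^{k+s})^{\pi(s)}$, and it equals $\one$ for $s\geq r$. We start from the point $\Omega_0$ and use (i) inductively. This shows that $M(\Omega_s)$ lies in $\bar\CC_+$ and has class $\prod_{i<s}\zeta(\LL^{k+i})^{\pi(i)}$, and that the tower $W_mM(\Omega_s)$ is constant for $s\geq r$. By (ii) and Lemma \ref{weights}(b), the cone of $W_mM(\Omega)\to W_mM(\Omega_s)$ lies in degrees $\geq s-m/2$. For $s\geq r$ this cone is independent of $s$, so it is zero. Now (a) follows from Lemma \ref{weights}(c).

Realization preserves products and homotopy quotients. So (i) gives a fiber sequence $\re G_s\to\re\Omega_{s+1}\to\re\Omega_s$ of connected spaces. By Lemma \ref{EM}(b) and induction, the natural map $\re\Omega_s\to\Omega^\infty\re(\EC/\EC^s)$ is an equivalence. In a range of degrees growing with $s$, its source has the homology of $\re\Omega$, by (ii). In such a range its target has the homology of $\Omega^\infty\re\EC$, since $\re\EC^s$ is $2s$-connective. Finally $\re MGL=MU$.
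\end{proof}

\subsection{The bound from finite syntomic schemes}
For a smooth variety $Y$, let $\FC(Y)$ be the presheaf which assigns to $U$ the groupoid of finite syntomic (that is, finite flat local complete intersection) $U$-schemes with a morphism to $Y$. It is an $E_\infty$-monoid under disjoint union. We use the following theorem from \cite[\S3.4, \S4.1]{EHKSY}:
\begin{equation}\label{fsyn}
\Omega_T^\infty(MGL\wedge Y_+)\simeq L_{mot}\big(\FC(Y)^{gp}\big).
\end{equation}
For $Y$ a point, the group completion is compared with a telescope in \cite{BEHKSY}. To make such a comparison possible here, we replace $X$ by a rational variety.

\begin{prop}\label{upper}
The homology of $W_mM(\Omega)$ lies in degrees $\leq0$.
\end{prop}

\begin{proof}
Embed $X$ in $\PP^N$ with codimension $>k$. Let $Y$ be the blow-up of $\PP^N$ along $X$, and let $y_0\in Y$ be a point outside the exceptional divisor. By the blow-up formula, $\EC$ is a direct summand of $MGL\wedge Y_+$. So $\Omega$ is a retract of the space (\ref{fsyn}), and it suffices to treat the latter.

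\emph{Step 1.} Let $\FC'$ be obtained from $\FC(Y)$ by inverting the element $y_0$. We claim that the degree identifies $\pi_0L_{mot}\FC'$ with $\Z$. Let $Z$ be finite and syntomic over a field $L\supset\C$, with a morphism to $Y$. By (G1) it suffices to show that, after adding copies of $y_0$, it can be joined by $\A^1$-homotopies to a multiple of $y_0$.

We first move the morphism. Each component of $Z$ is the spectrum of a local Artin algebra, which contains its residue field $L'$ as an $L$-subalgebra. The component maps into the formal neighbourhood of a rational point of $Y_{L'}$. Scaling formal coordinates contracts it to this point. Any $L'$-point of $Y$ is joined to $y_0$ by a chain of affine lines: lift a line in $\PP^N$ through $y_0$, and use that the fibers of $Y\to\PP^N$ are projective spaces. So we may assume that $Z$ maps constantly to $y_0$.

Next we move $Z$. Embed it in $\A^n_L$, with ideal $I$, and lift a basis of $I/I^2$ to $f'_1,\dots,f'_n\in I$. For $D$ large choose monic polynomials $g_i(x_i)\in I^2$ of degree $D$, and general elements $h_i\in I^2$ of degree $<D$. The polynomials $g_i+f_i'+h_i$ cut out $Z\sqcup Z'$, where $Z'$ is \'etale over $L$ by Bertini's theorem. Systems of $n$ polynomials with leading forms $x_1^D,\dots,x_n^D$ are parametrized by an affine space. Over it their zero schemes form a finite syntomic family, and one member consists of $D^n$ rational points. Hence $Z\sqcup Z'$ is homotopic to $D^n\cdot y_0$. Since $L$ is infinite, $Z'$ embeds in $\A^1_L$. The same argument with $n=1$ shows that $Z'$ is homotopic to a multiple of $y_0$. This proves the claim.

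By (G2), the space (\ref{fsyn}) is $L_{mot}\FC'$. Its motive is the localization $M(\FC(Y))[y_0^{-1}]$, which is the telescope of multiplication by $y_0$ because $DM$ is stable.

\emph{Step 2.} The degree $d$ part of $\FC(Y)$ is the quotient stack $[Q_d/GL_d]$. Here $Q_d$ is the quasi-projective scheme of syntomic algebra structures on $\mathcal O^d$ together with a morphism from the spectrum to $Y$. It is smooth, because affine syntomic schemes have unobstructed deformations and $Y$ is smooth. Torsors under $GL_d$ are Zariski locally trivial, and the union of the Stiefel varieties $St_{d,e}$, $e\geq d$, is $\A^1$-contractible. So the motive of this stack is the colimit over $e$ of the motives of the smooth varieties $(Q_d\times St_{d,e})/GL_d$.

Thus the motive of (\ref{fsyn}) is obtained from motives of smooth varieties by sums and filtered colimits. The functors $H_iW_m$ commute with both, so Lemma \ref{weights}(b) applies.
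\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of (\ref{eq-main}) depend multiplicatively on $[Y]-[Y']$. So we may assume that $X$ is smooth, projective and connected, and that $\alpha=[id_X]$.

By Propositions \ref{lower}(a) and \ref{upper}, $W_mM(\Omega)$ is concentrated in degree $0$ for every $m$. Since $M(\Omega)$ is a colimit of motives of smooth varieties, $R_{\geq m}M(\Omega)$ lies in degrees $\geq m/2$ by Lemma \ref{weights}(b). Hence the filtration (\ref{filt}) converges and gives
\[
H_m(\re\Omega;\Z/l)\simeq H_0W_mM(\Omega).
\]
Take lengths and use Proposition \ref{lower}. As $l$ and $m$ are arbitrary, we get
\begin{equation}\label{theta}
\Theta_k(X)=\prod_{i\geq0}\Big(\sum_{n\geq0}\mu(X^{(n)})\cdot q^{(k+i)n}\Big)^{\pi(i)}\qquad\text{for all }k\geq1.
\end{equation}
By Euler's pentagonal number theorem, $\sum_j(-1)^jx^{j(3j-1)/2}$ is the inverse of $\sum_i\pi(i)x^i$. So (\ref{theta}) implies (\ref{eq-main}).
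\end{proof}

\section{Product formulae}\label{sec-product}

Fix a prime $p$ and put $E=MU_{(p)}$. Call a smooth projective variety $X$ \emph{split} if $E\wedge X_+\simeq E\wedge V$, where $V$ is the wedge of spheres and Moore spectra with the same homology as $X$. Products of split varieties are split, since $p^r$ acts as zero on $E/p^r$.

\begin{lemma}\label{split}
A smooth projective variety $X$ is split if it has no $p$-torsion in homology, or if $\dim X\leq p$.
\end{lemma}

\begin{proof}
In the first case the Atiyah--Hirzebruch spectral sequence degenerates, and $E\wedge X_+$ is a free $E$-module.

In the second case let $X$ be connected of dimension $d\geq1$. A base point splits off the bottom cell, and the fundamental class in $E$-homology splits off the top cell. It remains to treat $X'=X\setminus\{pt\}$. Its reduced homology lies in degrees $1,\dots,2d-1$ and is free in degree $2d-1$. So the corresponding wedge $V'$ has dimension $\leq2p-1$.

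Choose a map $V'\to H\Z_{(p)}\wedge X'$ whose $H\Z_{(p)}$-linear extension is an equivalence. The cofiber of $BP\wedge X'\to H\Z_{(p)}\wedge X'$ is $2p$-connective. So the map lifts to $BP\wedge X'$, and hence to $E\wedge X'$. The resulting map $E\wedge V'\to E\wedge X'$ of connective $E$-modules becomes an equivalence after base change to $H\Z_{(p)}$. Therefore it is an equivalence.
\end{proof}

The next lemma is a variant of the classical collapse theorems for the Eilenberg--Moore spectral sequence. The argument with even cells is borrowed from \cite{Lu}.

\begin{lemma}\label{formal}
Let $A$ be an augmented $E_\infty$-algebra over $\Z_{(p)}$ whose homology $H$ is polynomial on generators $x_i$ of nonzero even degree. Let $f$ be an endomorphism of $A$. Then $A\otimes_{f,A}\Z_{(p)}$ is equivalent, as a complex, to the Koszul complex of the elements $f(x_i)\in H$.
\end{lemma}

\begin{proof}
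As an $A$-module, $\Z_{(p)}$ is the tensor product of the cones $A/x_i$. So $A\otimes_{f,A}\Z_{(p)}$ is the tensor product of the cones $A/f(x_i)$. It suffices to find an $E_2$-equivalence $H\to A$ inducing the identity on homology, since this identifies the monoidal categories of modules.

For $x$ of even degree, the double bar construction of $\Z_{(p)}[x]$ is a divided power algebra, which is free and concentrated in even degrees. By induction on the polynomial degree, $\Z_{(p)}[x]$ is thus built as an $E_2$-algebra from cells of even dimension. As $A$ has no odd homology, each $x_i$ extends to an $E_2$-map $\Z_{(p)}[x_i]\to A$. The product of these maps is the required equivalence.
\end{proof}

Write $\underline{MU}_s=\Omega^\infty\Sigma^sMU$ for $s\geq1$. We use two classical results.
\begin{itemize}
\item (Wilson \cite{Wi}) The space $\underline{MU}_s$ has torsion-free homology. For $s$ even, its homology and its cohomology over $\Z_{(p)}$ are polynomial on generators of even degree.
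\item (Ravenel--Wilson \cite{RW}) A connected bicommutative Hopf algebra of finite type over $\Z_{(p)}$ which is polynomial, and has polynomial dual, is a tensor product of \emph{Witt factors}. These are the coordinate rings $\Z_{(p)}[x_0,x_1,\dots]$ of the additive group of $p$-typical Witt vectors, graded by $\deg x_i=2dp^i$ for some $d\geq1$.
\end{itemize}

\begin{prop}\label{moore}
For $m\geq2$ and $r,j\geq1$,
\[
P_{p,j}\big(C_*(\Omega^\infty\Sigma^mMU/p^r)\big)=\prod_{i\geq0}g_m^{r,j}\big(z^{e(m)+2i}\big)^{\pi(i)}.
\]
\end{prop}

\begin{proof}
Let $e=e(m)$ and consider the infinite loop map $p^r:\underline{MU}_e\to\underline{MU}_e$. If $m$ is even, our space is its homotopy quotient. Its $p$-local chains are then $A\otimes_{p^r,A}\Z_{(p)}$ with $A=C_*(\underline{MU}_e;\Z_{(p)})$. If $m$ is odd, our space is the homotopy fiber. By Eilenberg--Moore, its cochains are given by the same expression with $A=C^*(\underline{MU}_e;\Z_{(p)})$.

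By Lemma \ref{formal}, in both cases we obtain a tensor product of the complexes of Proposition \ref{witt}, one for each Witt factor. The exterior generator $e_a$ has degree $\deg x_a+(-1)^m$. A Witt factor with $\deg x_0=2d$ therefore contributes
\[
\prod_{a\in A(r,j)}\varphi_m\big(z^{2dp^a}\big)=\prod_{i\geq0}g_m^{r,j}\big(z^{2dp^i}\big).
\]
This is one factor $g_m^{r,j}(z^{\deg x})$ for each polynomial generator $x$. The number of generators of degree $e+2i$ is the rank $\pi(i)$ of $MU_{2i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By resolution of singularities and Lemma \ref{split}, $\int\alpha$ is an integral combination of classes of split varieties. By multiplicativity it suffices to treat a split variety $X$ with constant coefficients. Let $\Psi(t)\in\Z[z][[t]]$ be the right side of (\ref{eq-product}).

At $p$, the space $\Omega^\infty(\Sigma^{2k}MU\wedge X_+)$ is a product of $b_m$ copies of $\underline{MU}_{m+2k}$ and $c_{m,r}$ copies of $\Omega^\infty\Sigma^{m+2k}MU/p^r$, for all $m$ and $r$. The former have no torsion, so their contribution can be computed rationally. With Proposition \ref{moore} this gives
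\[
P_{p,j}\Theta_k(X)=\prod_{i\geq0}\Psi\big(z^{2(k+i)}\big)^{\pi(i)}.
\]
By Theorem \ref{main}, the two sides of (\ref{eq-product}) agree at $t=z^{2k}$ for every $k\geq1$. Letting $k$ grow shows that they are equal.
\end{proof}

\section{Steenrod operations and the $p$-th symmetric product}\label{sec-sharp}

In this section cohomology has coefficients in $\F_p$. Let $X$ be connected, smooth and projective, of dimension $d\geq2$. Put $H=H^*(X)$, with total dimension $b=b_{ev}+b_{odd}$. Let $\beta$ be the Bockstein and $\mathsf P^i$ the reduced powers, with $\mathsf P^i=Sq^{2i}$ if $p=2$.

Let $w$ be a variable of degree $2p-2$ with $\beta w=0$, and put $\Phi(x)=\sum_i\mathsf P^i(x)w^{-i}$. Let $R$, resp.\ $R'$, be the subspace of $H[w]$ spanned by the elements $\Phi(x)w^j$ with $x$ homogeneous and $2j\geq|x|$, resp.\ $2j>|x|$. Define
\[
\kappa(X):=\operatorname{rank}\big(\beta:R\to H[w]/R'\big).
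\]
Let $\sigma$ be the coefficient of $t^p$ in $(1+t)^{b_{odd}}(1-t)^{-b_{ev}}$. For $p=2$ the following result can also be deduced from Totaro's \cite[Thm.~2.1]{To1}, which suggested it.

\begin{prop}\label{kappa}
The sum of the virtual mod $p$ Betti numbers of $X^{(p)}$ is $\sigma-2\kappa(X)$.
\end{prop}

\begin{proof}
Take $l=p$ in (\ref{filt}). For a projective variety $Z$ we get by duality a spectral sequence $E_2^{i,m}(Z)=(H_iW_mM(Z))^\vee\Rightarrow H^{i+m}(Z)$. The number to be computed is $\sum_i(-1)^i\dim E_2^{i,*}(X^{(p)})$.

\emph{Step 1: the cyclic product.} Let $C_p\subset\Sigma_p$ be cyclic of order $p$. The variety $Z=X^p/C_p$ is singular exactly along the diagonal $X$. Let $\tilde Z\to Z$ be the functorial resolution, with exceptional locus $D$.

In \'etale coordinates on $X$, the variety $Z$ is \'etale over $\A^d\times Q$ near the diagonal, where $Q=\C^{d(p-1)}/C_p$. The functorial resolution $\tilde Q$ is toric and projective over $Q$. So $D\to X$ is Zariski locally trivial. Its fiber is paved by affine spaces and has the cohomology of $\tilde Q$, which is generated by $\operatorname{Pic}\tilde Q$. This group is generated by the exceptional divisors and by an extension of the line bundle of a faithful character of $C_p$. All these classes come from $\tilde Z$. By the Leray--Hirsch argument, they generate $H^*(D)$ as an $H$-algebra, and $M(D)$ is a sum of objects $M(X)(i)[2i]$.

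Thus $M(Z)$ is the cone of a map $M(D)\to M(\tilde Z)\oplus M(X)$ in $\CC$. Hence $E_2^{i,*}(Z)=0$ for $i\neq0,1$, and $E_2^{1,*}(Z)$ is the image of the connecting map $H^*(D)\to H^{*+1}(Z)$. We compare this map with
\[
\delta:H^*_{C_p}(X)\to H^{*+1}_{C_p}(X^p,X)=H^{*+1}(Z,X)\to H^{*+1}(Z).
\]
Both factor through the cohomology of a punctured neighbourhood of $X$ in $Z$. There the classes of the exceptional divisors vanish, and the line bundle gives a generator $v$ of $H^2(BC_p)$. So $E_2^{1,*}(Z)=\delta(H[v])$.

\emph{Step 2: the symmetric product.} The fibers of $Z\to X^{(p)}$ define a morphism $X^{(p)}\to Z^{((p-1)!)}$. This gives a map $M(X^{(p)})\to M(Z)$ whose composite with the projection is multiplication by $(p-1)!$. So the spectral sequence of $X^{(p)}$ is a retract of that of $Z$. Classes from $X^{(p)}$ are invariant under the normalizer of $C_p$, and the invariants in $H[v]$ form $H[w]$ with $w=-v^{p-1}$. Conversely, $w$ comes from $B\Sigma_p$. Therefore $E_2^{1,*}(X^{(p)})=\delta(H[w])$, and our number is
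\begin{equation}\label{count}
\dim H^*(X^{(p)})-2\dim\delta(H[w]).
\end{equation}

\emph{Step 3: counting.} Off the diagonal, the stabilizers in $\Sigma_p$ have order prime to $p$. So $H^*(X^{(p)},X)$ is an extension of the kernel by the cokernel of the restriction
\[
\Delta^*:H^*_{\Sigma_p}(X^p)=H^*(\Sigma_p;H^{\otimes p})\to H^*_{\Sigma_p}(X)=H[w]\oplus\theta wH[w].
\]
Here $\theta w$ denotes a generator of $H^{2p-3}(B\Sigma_p)$. The map $\Delta^*$ is described by the construction of the Steenrod operations \cite[Ch.~VII, VIII]{SE}. Its kernel is the contribution of the non-constant monomials in a basis of $H$, and has dimension $\sigma-b_{ev}$. With $\theta$ suitably normalized, its image is spanned by the elements
\[
a\pm\theta\beta a\quad(a\in R),\qquad\theta a'+\epsilon w^{-1}\beta a'\quad(a'\in R'),
\]
with $a,a'$ homogeneous, where $\epsilon=1$ if $p=2$ and $\epsilon=0$ otherwise.

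Let $x$ run through a homogeneous basis of $H$. Comparing leading terms shows that the cokernel of $\Delta^*$ has dimension $\sum|x|$, and that $\dim H[w]/R=\sum\lceil|x|/2\rceil$. The image of $\Delta^*$ meets $H[w]$ in $\{a\in R:\beta a\in R'\}$, and it meets $H$ in $H^0$. It follows that
\begin{align*}
\dim H^*(X^{(p)})&=\sigma-b_{ev}+\textstyle\sum|x|-(b-1)+1,\\
\dim\delta(H[w])&=\textstyle\sum\lceil|x|/2\rceil+\kappa(X)-(b-1).
\end{align*}
Since $2\sum\lceil|x|/2\rceil=\sum|x|+b_{odd}$, the number (\ref{count}) equals $\sigma-2\kappa(X)$.
\end{proof}

\begin{cor}\label{fail}
If some $x\in H^1(X)$ satisfies $(\beta x)^p\neq0$, then (\ref{eq-product}) fails for $j=1$ in the coefficient of $t^p$.
\end{cor}

\begin{proof}
At $z=-1$, the coefficient of $t^p$ on the right side of (\ref{eq-product}) is $\sigma-2\rho$, where $\rho=\sum_mc_{m,1}$ is the rank of $\beta$ on $H$. We show that $\kappa(X)>\rho$.

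Order terms by the exponent of $w$. The leading terms of homogeneous elements of $R'$ have the form $yw^j$ with $j>|y|/2$. Choose homogeneous $x_1,\dots,x_\rho$ such that the classes $y_i=\beta x_i$ are linearly independent. The elements $\beta(\Phi(x_i)w^{\lceil|x_i|/2\rceil})$ have leading terms $y_iw^{\lfloor|y_i|/2\rfloor}$. For $y=\beta x$ we also have
\[
\beta(\Phi(x)w^2)=yw^2\equiv-y^pw\pmod{R'},
\]
and here the exponent $1$ is smaller than $|y^p|/2=p$. So these $\rho+1$ elements are linearly independent modulo $R'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) We construct $X$ of dimension $p+1$ satisfying the assumption of Corollary \ref{fail}. Let $C$ be a smooth projective curve with an action of $G=\Z/p$. For a smooth projective variety $B$ and $x\in H^1(B)$, let $\tilde B\to B$ be the $G$-cover with class $x$. Put $B[x]=(\tilde B\times C)/G$. This is a smooth projective variety, fibered over $B$ with fiber $C$. Let $B_1$ be an elliptic curve, and choose $x_1,\eta\in H^1(B_1)$ with $\eta x_1\neq0$. We will define $B_{i+1}=B_i[x_i]$ for suitable classes $x_i\in H^1(B_i)$, and take $X=B_{p+1}$.

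For $p=2$, let $G$ act by $-1$ on an elliptic curve $C$. Then $B[x]$ is the fiber product of two copies of the real projective bundle of $\lambda\oplus\mathbb R$, where $\lambda$ is the real line bundle with $w_1(\lambda)=x$. So
\[
H^*(B[x])=H^*(B)[\xi,\xi']/(\xi^2+x\xi,\ \xi'^2+x\xi').
\]
On $B_2$ put $x_2=\xi+\eta$. Then $x_2^3=x_1\eta\xi\neq0$. On $B_3$ let $x_3$ be the new class $\xi$. Then $(\beta x_3)^2=x_3^4=x_3x_2^3\neq0$.

For $p$ odd, choose a finite family of elements $f_\nu\in\F_p$, taking every value, whose power sums $s_i=\sum_\nu f_\nu^i$ satisfy
\[
s_0=s_1=0,\qquad s_2=\dots=s_{p-1}=1.
\]
This is possible by the Vandermonde determinant, and it gives $s_p=0$ and $s_{p+1}=1$. As $s_0=s_1=0$, there is a $G\times G$-cover $\tilde C\to\PP^1$ with local monodromies $(1,f_\nu)$. Put $C=\tilde C/(0\times G)$. The \'etale cover $\tilde C\to C$ has a class $\xi\in H^1_G(C)$. For a suitable generator $u\in H^1(BG)$, it restricts to $f_\nu u$ at the $\nu$-th fixed point. All fixed points have the same tangent weight. With $v=\beta u$, the localization formula gives, up to a common nonzero factor,
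\[
\int_C\xi(\beta\xi)^i=s_{i+1}\,uv^{i-1},\qquad\int_C(\beta\xi)^i=s_i\,v^{i-1}\qquad(i\geq1).
\]
For $i\geq2$ let $x_i$ be the class on $B_i$ induced by $\xi$, except that $x_p=\xi+\eta$. Put $y_i=\beta x_i$. For $i+1\neq p$, integration over the fiber sends $x_{i+1}y_{i+1}^i$ to $s_{i+1}x_iy_i^{i-1}$. By induction, $\eta x_iy_i^{i-1}\neq0$ for $i\leq p-1$. Next, $x_py_p^{p-1}$ integrates to $\eta y_{p-1}^{p-2}\neq0$. Finally, $x_{p+1}y_{p+1}^p$ integrates to $x_py_p^{p-1}\neq0$. So $y_{p+1}^p\neq0$.

(b) Fix $p$. The quotient of the two sides of (\ref{eq-product}) for $j=1$ is a homomorphism $\gamma$ from $K_0(var/\C)$ to the torsion-free group $1+t\Z[z][[t]]$. It is trivial on the subring $S$ spanned by split varieties. If (b) were false, $\gamma$ would factor through $\mu$.

Put $\epsilon=[\Z[1]]\in\RC$. Curves lie in $S$, so $\epsilon\in\mu(S)\otimes\Q$. A Godeaux--Serre surface with fundamental group $\Z/N$ lies in $S$, so $(\epsilon+\epsilon^2)[\Z/N]\in\mu(S)\otimes\Q$ for all $N$. Hence, for $X$ as in (a), a nonzero multiple of $\mu(X\times B_1)=(1+\epsilon)^2\mu(X)$ lies in $\mu(S)$. This forces $\gamma(X\times B_1)=1$, which contradicts Corollary \ref{fail}.
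\end{proof}

\begin{remark}
For an Enriques surface and $p=2$ one finds $\sigma=134$ and $\kappa=2$, in agreement with Theorem \ref{product}. Since $[X^{[2]}]=[X^{(2)}]+\LL[X]$, the mod $2$ Betti numbers of $X^{[2]}$ add up to $150-4$. Those listed in the example in \cite[\S2]{To1} add up to $150+4$. A larger kernel in \cite[Thm.~2.1]{To1} lowers the Betti numbers, so the correction there appears to have been applied with the wrong sign.
\end{remark}

\section{Appendix: Witt vectors and Koszul complexes}

Let $S=\Z_{(p)}[x_0,x_1,\dots]$, with $x_i$ of weight $p^i$. Regard $x=(x_i)$ as a $p$-typical Witt vector over $S$, and let $y=(y_i)$ be the Witt vector $p^rx$. Let $\mathcal K=S\otimes\Lambda[e_0,e_1,\dots]$ be the Koszul complex with $de_a=y_a$.

\begin{prop}\label{witt}
Let $\tau$ record the weight and $u$ the exterior degree. The $j$-th page of the Bockstein spectral sequence of $\mathcal K$ has Poincar\'e series
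\[
\prod_{a\in A(r,j)}\frac{1+u\tau^{p^a}}{1-\tau^{p^a}}.
\]
\end{prop}

\begin{proof}
Let $F$ and $V$ be the Frobenius and the Verschiebung. Let $w_a(x)=\sum_{i\leq a}p^ix_i^{p^{a-i}}$ be the ghost components. We need two facts.
\begin{enumerate}
\item[(A)] $y_a\in p^{r-a}S$ for $a<r$, and $y_a\equiv x_{a-r}^{p^r}\pmod p$ for $a\geq r$.
\item[(B)] For $0\leq s<r$, the element $(F^sx)_i\equiv x_i^{p^s}\pmod p$ is killed by $p^{r-s+i}$ in $S/(y_0,y_1,\dots)$.
\end{enumerate}
The first part of (A) follows by induction from $w_a(y)=p^rw_a(x)$. The second holds because $p^r=V^rF^r$ in characteristic $p$.

For (B), recall that Witt vectors over any ring form a $\delta$-ring, in which $\delta(pv)=Fv-p^{p-1}v^p$. So $pv=0$ implies $Fv=0$; compare \cite[Lem.~2.28]{BS}. Hence $p^rx=0$ implies $p^{r-s}F^sx=0$. Moreover, if $p^cv=0$, then $p^cw_i(v)=0$ for all $i$, and so $p^{c+i}v_i=0$ by induction on $i$. This gives (B).

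Put $k(i,j)=\min(r,\max(0,r+i+1-j))$ and $S_j=\F_p[x_0,x_1,\dots]/(x_i^{p^{k(i,j)}})_{i\geq0}$. We show by induction that the $j$-th page is the algebra
\[
S_j\otimes\Lambda[u_a:a\in A(r,j)],
\]
where $u_a$ has exterior degree $1$ and weight $p^a$, and $u_a=[e_a]$ for $a\leq r-j$. For $j=1$ this follows from (A).

Assume the claim for $j$. The differential $\beta_j$ is a derivation vanishing on $S_j$. Write $A(r,j)$ as the disjoint union of $\{a:0\leq a<r-j\}$ and $A'=\{|r-j|,|r-j|+2,\dots,r+j-2\}$. By (A), $\beta_ju_a=0$ for $a<r-j$.

The indices $i$ with $k(i,j+1)<k(i,j)$ are those with $\max(0,j-r)\leq i<j$. They correspond bijectively to $A'$ through $a=r+2i-j$. For such $i$ put $\xi_a=x_i^{p^{r+i-j}}$. This is a nonzero element of $S_j$ of weight $p^a$. By (B) with $s=r+i-j$, it lies in the image of $\beta_j$. For reasons of weight,
\[
\xi_a=\beta_j\Big(c_au_a+\sum_{a'\in A',\,a'<a}h_{a'}u_{a'}\Big),\qquad c_a\in\F_p,\ h_{a'}\in S_j.
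\]
Suppose that we have already arranged $\beta_ju_{a'}=\xi_{a'}$ for $a'<a$. These are powers of other variables, so $\xi_a$ is not in the ideal they generate. Hence $c_a\neq0$, and after changing the generator $u_a$ we have $\beta_ju_a=\xi_a$.

The $j$-th page is now a tensor product of complexes with zero differential and of complexes $\F_p[x_i]/(\xi_a^p)\otimes\Lambda[u_a]$. The homology of the latter is $\F_p[x_i]/(\xi_a)\otimes\Lambda[\xi_a^{p-1}u_a]$. So the next page has the stated form, with index set
\[
\{a:0\leq a<r-j\}\cup(A'+1)=A(r,j+1).
\]

Finally, $S_1$ has Poincar\'e series $\prod_{a<r}(1-\tau^{p^a})^{-1}$. Passing from $S_j$ to $S_{j+1}$ multiplies the series by $\prod_{a\in A'}(1-\tau^{p^a})/(1-\tau^{p^{a+1}})$. So $S_j$ has series $\prod_{a\in A(r,j)}(1-\tau^{p^a})^{-1}$, and the formula follows.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BEHKSY} T. Bachmann, E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique {\bf 5} (2021).

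\bibitem{BS} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. {\bf 196} (2022).

\bibitem{Bi} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. {\bf 140} (2004).

\bibitem{Bo} M. V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory {\bf 6} (2010).

\bibitem{CMOSY} S. Cappell, L. Maxim, T. Ohmoto, J. Sch\"urmann, S. Yokura, \emph{Characteristic classes of Hilbert schemes of points via symmetric products}, Geom. Topol. {\bf 17} (2013).

\bibitem{CMSSY} S. Cappell, L. Maxim, J. Sch\"urmann, J. Shaneson, S. Yokura, \emph{Characteristic classes of symmetric products of complex quasi-projective varieties}, J. Reine Angew. Math. {\bf 728} (2017).

\bibitem{Che} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. {\bf 5} (1996).

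\bibitem{Do} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. {\bf 68} (1958).

\bibitem{Ek} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi {\bf 8} (2020).

\bibitem{GS} H. Gillet, C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. {\bf 478} (1996).

\bibitem{Go} L. G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. {\bf 8} (2001).

\bibitem{Ho} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. {\bf 702} (2015).

\bibitem{Le} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. {\bf 7} (2014).

\bibitem{Lu} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint (2015).

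\bibitem{Mac} I. G. Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. {\bf 58} (1962).

\bibitem{MS} L. Maxim, J. Sch\"urmann, \emph{Twisted genera of symmetric products}, Selecta Math. {\bf 18} (2012), arXiv:0906.1264.

\bibitem{MS2} L. Maxim, J. Sch\"urmann, \emph{Equivariant characteristic classes of external and symmetric products of varieties}, arXiv:1508.04356.

\bibitem{Mo} F. Morel, \emph{The stable $\A^1$-connectivity theorems}, K-Theory {\bf 35} (2005).

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES {\bf 90} (1999).

\bibitem{RW} D. C. Ravenel, W. S. Wilson, \emph{Bipolynomial Hopf algebras}, J. Pure Appl. Algebra {\bf 4} (1974).

\bibitem{RO} O. R\"ondigs, P. A. {\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. {\bf 219} (2008).

\bibitem{SS} M. Satriano, E. Sundbo, \emph{$K$-equivalence and integral cohomology}, arXiv:2601.22085.

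\bibitem{So} V. Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. {\bf 24} (2019).

\bibitem{Sp} M. Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. {\bf 12} (2010).

\bibitem{SE} N. E. Steenrod, D. B. A. Epstein, \emph{Cohomology operations}, Ann. of Math. Studies {\bf 50} (1962).

\bibitem{SV} A. Suslin, V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. {\bf 123} (1996).

\bibitem{To1} B. Totaro, \emph{The integral cohomology of the Hilbert scheme of two points}, Forum Math. Sigma {\bf 4} (2016); numbering as in arXiv:1506.00968.

\bibitem{To2} B. Totaro, \emph{The integral cohomology of the Hilbert scheme of points on a surface}, Forum Math. Sigma {\bf 8} (2020), arXiv:1912.13218.

\bibitem{V1} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Studies {\bf 143} (2000).

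\bibitem{V2} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra {\bf 214} (2010).

\bibitem{V3} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES {\bf 112} (2010).

\bibitem{V4} V. Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010).

\bibitem{Wi} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology. Part I}, Comment. Math. Helv. {\bf 48} (1973).

\end{thebibliography}
\end{document}
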